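\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Junction problems by a separating line:\\
short proofs of well posedness and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Lions and Souganidis that the
state-constraint problem on a one-dimensional junction is well posed for
continuous, coercive, nonconvex Hamiltonians. One elementary lemma gives the
comparison principle at the junction, inside the edges and at their outer ends,
with no doubling of variables. It also gives the convergence of the viscous
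Kirchhoff approximations. An example shows that a pointwise Kirchhoff identity,
originally stated along with this convergence, needs an extra hypothesis.
\end{abstract}

\noindent{\bf AMS Class. Numbers.} 35F21, 49L25, 35B51.

\section{The problem and the definition of solution}

We give a new proof of the main theorem of Lions and Souganidis
\cite[Theorem 2.1]{LS1}: comparison, existence and a formula for the junction
value of state-constraint solutions. The idea is that, on each side of a positive
maximum of the difference between a sub-solution and a super-solution, the
increments of the two functions are separated by a line whose slope violates both
viscosity inequalities. The slope is read off from the Hamiltonian and a single
chord of the sub-solution. We then use the same line to treat the vanishing
viscosity limit.

The proof in \cite{LS1} doubles the variables on each edge, with the shift of
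Soner \cite{So}. Pozza and Siconolfi \cite{PS} avoid this at the vertices. They
pass to a discrete equation, using a linear test function whose slope lies just
above the Clarke gradient of a Lipschitz sub-solution. A third method, designed
for Kirchhoff conditions, is due to Lions and Souganidis \cite{LS2} and was
developed by Barles and Chasseigne \cite{BC}, Morfe \cite{M}, and Forcadel,
Imbert and Monneau \cite{FIM2}. It first extends the viscosity inequalities to
the Dini derivatives at the junction, the critical slopes of Imbert and Monneau
\cite{IM}, and then examines the slopes between them. Inside the edges, all three
methods rely on the comparison argument of Crandall and Lions \cite{CL}.

Our proof of comparison uses only the definitions and calculus. It needs no
Lipschitz estimate, generalized gradient or critical slope, and it proves the
comparison inside the edges instead of quoting it. Some of its ingredients have
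precedents. Linear test functions at a state-constraint vertex occur in
\cite{PS}. The choice of slopes on an intermediate level set of the Hamiltonian
comes from \cite[Lemma 3.1]{LS2}, and slopes that test both functions at once are
used in \cite[Section 2]{FIM2}. Moving a boundary slope across an interval on
which the equation has a sign goes back to Lions \cite{L}.

Let $I_i=(-a_i,0)$ with $0<a_i\le\infty$, $i=1,\dots,K$, and let $\bar I$ consist
of the closed edges $\bar I_i$ glued at $0$. We write $x$ for the coordinate on
any edge and $u_i$ for the restriction of $u\in C(\bar I)$ to $\bar I_i$. The
assumption on the Hamiltonians is
\begin{equation}\label{coercive}
H_i\in C(\R\times\bar I_i),\qquad
H_i(p,x)\to\infty\ \text{ as }|p|\to\infty,\ \text{ uniformly in }x.
\end{equation}
At a finite outer end $-a_i$ we impose a Dirichlet, Neumann or state-constraint
condition, encoded respectively by
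\[
B_i(w,p)=w-g_i,\qquad B_i(w,p)=-p-g_i,\qquad B_i(w,p)=-1,
\]
where $g_i\in\R$. On infinite edges we consider bounded functions and make the
usual assumption that
\begin{equation}\label{infinite}
H_i\ \text{ is bounded and uniformly continuous on }[-R,R]\times\bar I_i
\ \text{ for every }R.
\end{equation}
This is automatic on finite edges. In \cite{LS1} the well posedness on each edge
is postulated instead. The remark after the proof of Theorem \ref{main} covers
that formulation.

A test function is a $\phi\in C(\bar I)$ with $\phi_i\in C^1(\bar I_i)$ for all
$i$.

\begin{definition}[\cite{LS1}]
(i) $v\in C(\bar I)$ is a sub-solution if, whenever $\phi$ is a test function and
$v-\phi$ has a local maximum at $z\in\bar I_i\setminus\{0\}$, we have at that
point
\[
v+H_i(\phi_i',z)\le0\ \text{ if }z\in I_i,\qquad
\min\big(v+H_i(\phi_i',z),\,B_i(v,\phi_i')\big)\le0\ \text{ if }z=-a_i.
\]
(ii) $u\in C(\bar I)$ is a super-solution away from $0$ if, at local minima
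$z\in\bar I_i\setminus\{0\}$ of $u-\phi$,
\[
u+H_i(\phi_i',z)\ge0\ \text{ if }z\in I_i,\qquad
\max\big(u+H_i(\phi_i',z),\,B_i(u,\phi_i')\big)\ge0\ \text{ if }z=-a_i.
\]
It is a super-solution if, in addition,
\begin{equation}\label{junction}
u(0)+\max_i H_i(\phi_i'(0),0)\ge0\quad
\text{whenever $u-\phi$ has a local minimum at $0$.}
\end{equation}
(iii) A state-constraint solution is a sub-solution that is also a
super-solution.
\end{definition}

It is enough to check \eqref{junction} for linear $\phi_i$: replace $\phi_i$ by
$(\phi_i'(0)+\eta)x$ and let $\eta\downarrow0$. Note also that sub-solutions may
be lowered, and super-solutions raised, by constants.

\section{The main results}

The first result is \cite[Theorem 2.1]{LS1}. In its statement $u^{sc,i}$ is the
state-constraint solution on the single edge $\bar I_i$, that is, the function
given by part (ii) when $K=1$.

\begin{theorem}\label{main}
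Assume \eqref{coercive} and \eqref{infinite}.

(i) Every sub-solution $v$ and every super-solution $u$ satisfy $v\le u$ on
$\bar I$.

(ii) There is exactly one state-constraint solution $\hat u$.

(iii) $\hat u(0)=\min_i u^{sc,i}(0)$.
\end{theorem}

The other two results concern the approximation
\begin{equation}\label{viscous}
-\ep(u_i^\ep)''+u_i^\ep+H_i((u_i^\ep)',x)=0\ \text{ in }I_i,\qquad
\sum_i(u_i^\ep)'(0)=0,
\end{equation}
with the same outer conditions. As in \cite{LS1}, the starting point is a family
of solutions $u^\ep$ that is bounded in $C^{0,1}(\bar I)$, with
$u_i^\ep\in C^2(I_i)\cap C^1(\bar I_i)$. We take such a family as given.

\begin{theorem}\label{limit}
Assume \eqref{coercive} and \eqref{infinite}. As $\ep\to0$, the $u^\ep$ converge
locally uniformly to a function $u\le\hat u$, and $u(0)<\hat u(0)$ unless
$u=\hat u$.
\end{theorem}

Theorem 2.3 of \cite{LS1} also asserts that $\sum_i u_i'(0^-)=0$ when
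$u\ne\hat u$. This is false in general. Section \ref{remarks} contains a
counterexample and a corrected statement.

\begin{theorem}\label{select}
Assume, in addition, that each $H_i(\cdot,0)$ is nondecreasing on
$[p_i^0,\infty)$, where $\sum_i p_i^0\le0$. Then $u=\hat u$.
\end{theorem}

When $p_i^0$ is the largest local minimum point of $H_i(\cdot,0)$, this is
\cite[Theorem 2.4]{LS1}.

\section{The proofs}

Everything rests on the following lemma, which involves no boundary condition.

\begin{lemma}\label{line}
Let $J$ be a compact interval with an endpoint $z$, and let $H$ satisfy
\eqref{coercive} on $\R\times J$. Let $v,u\in C(J)$ be a viscosity sub-solution
and a viscosity super-solution of $w+H(w',x)=0$ in the interior of $J$. If $v-u$
is maximal at $z$ and $u(z)<c<v(z)$, then there is $p\in\R$ with $c+H(p,z)=0$ and
\[
v(x)-v(z)\le p\,(x-z)\le u(x)-u(z)\qquad\text{for $x\in J$ near $z$.}
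\]
\end{lemma}

\begin{proof}
After a translation and possibly a reflection, $z=0$ is the left endpoint. Set
$F=c+H(\cdot,0)$, $V=v-v(0)$ and $U=u-u(0)$, so that $V\le U$. Choose $r>0$ such
that, for all $x\in[0,r]$ and $q\in\R$,
\[
F(q)\ge0\ \Rightarrow\ v(x)+H(q,x)>0,\qquad
F(q)\le0\ \Rightarrow\ u(x)+H(q,x)<0.
\]
This is possible by coercivity for large $|q|$ and by uniform continuity for the
other $q$. Let $s=V(r)/r$, and let $\phi\in C([0,r])\cap C^1((0,r))$ vanish at
$0$. If $F(\phi')\ge0$ on $(0,r)$, then $V-\phi$ has no interior maximum. If
$F(\phi')\le0$, then $U-\phi$ has no interior minimum. Since $V(r)=sr\le U(r)$,
we obtain
\begin{align}
F(\phi')\ge0\ \text{ and }\ \phi(r)\ge sr\quad&\Longrightarrow\quad V\le\phi,
\tag{a}\\
F(\phi')\le0\ \text{ and }\ \phi(r)\le sr\quad&\Longrightarrow\quad \phi\le U.
\tag{b}
\end{align}

\emph{Step 1: $F$ has a zero in $(-\infty,s]$.} Otherwise, being coercive, $F$ is
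positive on $(-\infty,s+\eta]$ for some $\eta>0$, and (a) gives
$V(x)\le(s+\eta)x-\eta r(x/r)^{1/n}$ for all $n\ge1$. Letting $n\to\infty$ and
then $x\downarrow0$, we get $0\le-\eta r$, which is absurd.

\emph{Step 2: choice of $p$.} If $F(s)=0$, take $p=s$ and apply (a) and (b) to
$sx$. Otherwise let $S$ be the component of $\{F\ne0\}$ containing $s$. Let $p$
be its left endpoint if $F(s)>0$ and its right endpoint if $F(s)<0$. Then $p$ is
finite, by Step 1 or by coercivity, and $F(p)=0$. Since $s$ lies in the open
interval $S$, some continuous function $[0,r]\to\bar S$ equals $p$ near $0$ and
has mean $s$. Its primitive $\phi$ equals $px$ near $0$ and has $\phi(r)=sr$.
If $F(s)>0$, apply (a) to $\phi$ and (b) to $px$. If $F(s)<0$, apply (a) to $px$
and (b) to $\phi$. In both cases $V\le px\le U$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Suppose that $v-u$ has a positive maximum at a point $z$, and fix
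$c\in(u(z),v(z))$. On each side of $z$ the lemma gives a separating slope $p$,
and
\begin{equation}\label{wrong}
u(z)+H_i(p,z)<0<v(z)+H_i(p,z).
\end{equation}

\emph{The junction.} If $z=0$, we get a slope $p_i$ on each edge, and each
$u_i-p_ix$ has a local minimum at $0$. Then \eqref{wrong} contradicts
\eqref{junction}.

\emph{An interior point.} If $z\in I_i$, let $p$ and $\tilde p$ be the slopes on
the left and on the right. If $\tilde p\le p$, then $v-px$ has a local maximum at
$z$. If $\tilde p\ge p$, then $u-px$ has a local minimum there. Both are ruled
out by \eqref{wrong}.

\emph{An outer end.} If $z=-a_i$, then $px$ tests both functions, so
\eqref{wrong} forces $B_i(v(z),p)\le0\le B_i(u(z),p)$. This is impossible for the
Dirichlet and state-constraint conditions. For the Neumann condition it gives
$p=-g_i$, which we exclude by choosing $c\ne-H_i(-g_i,z)$.

This proves (i) if all edges are finite. In general, replace $v$ by $v-\delta$ on
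the finite edges and by $v-\delta+\eta x$ on the infinite ones, with
$\delta,\eta>0$. The slopes that test $v$ from above in $I_i$ are bounded by
\eqref{coercive}. Hence, by \eqref{infinite}, the new function satisfies the
sub-solution inequalities once $\eta$ is small in terms of $\delta$. Its
difference with $u$ attains a maximum, which cannot be positive. Let $\eta\to0$
and then $\delta\to0$.
\end{proof}

Only the first of the three cases used \eqref{junction}. So we have also shown
that, if $v$ is a sub-solution and $u$ is a super-solution away from $0$, then
\begin{equation}\label{edge}
v-u\le(v(0)-u(0))^+\quad\text{on }\bar I.
\end{equation}

From now on we use the elementary stability of viscosity inequalities
\cite[Sections 4, 6 and 7]{CIL}. A continuous supremum of sub-solutions is a
sub-solution, and the inequalities away from $0$ pass to the limit when the
functions and the equations converge locally uniformly.

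\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
Uniqueness follows from (i). For existence we use Perron's method, as in Ishii
\cite{I}. For large $C$, the constant $C$ is a super-solution because
$C+H_i\ge0$, and $-C$ is a sub-solution. (At a Neumann end its test slopes $q$
are nonnegative, and $B_i\le0$ unless $q<|g_i|$.) Let $\hat u$ be the supremum of
the sub-solutions $v\ge-C$. By (i), $\hat u\le C$.

Choose $L$ with $H_i>C$ for $|p|\ge L$. The test functions of Step 1 show that
these $v$ have no chord of slope less than $-L$ on an edge and, by reflection,
none of slope greater than $L$. Hence $\hat u$ is Lipschitz continuous, and so it
is a sub-solution.

Suppose that the super-solution inequality fails at some $z\in\bar I$ for a test
function with $\phi(z)=\hat u(z)$ and $\phi\le\hat u$ near $z$. Then
$\phi+H_i(\phi_i',z)<0$ at $z$ on \emph{every} edge containing $z$, and also
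$B_i(\phi,\phi_i')<0$ if $z=-a_i$. For small $r$, the function
$\psi=\phi+r^2-2(x-z)^2$ is therefore a sub-solution within distance $r$ of $z$;
at $-a_i$ we use that $B_i$ is nonincreasing in $p$. Since $\psi<\hat u$ at
distance $r$, replacing $\hat u$ by $\max(\hat u,\psi)$ in this neighborhood
gives a sub-solution that exceeds $\hat u$ at $z$. This contradiction proves
(ii).

Let $m=\min_i u^{sc,i}(0)$. Part (i) on a single edge gives
$\hat u_i\le u^{sc,i}$, so $\hat u(0)\le m$. The lowered functions
$u^{sc,i}-u^{sc,i}(0)+m$ agree at $0$ and so form a sub-solution on $\bar I$.
Hence $m\le\hat u(0)$ by (i).
\end{proof}

\noindent\emph{Remark.} Suppose that, as in \cite{LS1}, comparison on each edge
and the existence of the $u^{sc,i}$ are granted in place of \eqref{infinite}.
Then \eqref{edge} is that comparison, applied to $v-(v(0)-u(0))^+$ and $u$. So
(i) reduces to the junction case. There even Step 2 can be omitted, since any
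zero $p\le s$ of $F$ satisfies $px\le U$ by (b). In (ii) one replaces the
constants $\pm C$ by $u^{sc,i}-u^{sc,i}(0)\pm C$, and (iii) is unchanged.

\begin{proof}[Proof of Theorem \ref{limit}]
Every sequence $\ep\to0$ has a subsequence along which $u^\ep\to u$ locally
uniformly and $(u_i^\ep)'(0)\to\theta_i$, with $\sum_i\theta_i=0$. By stability,
$u$ is a sub-solution, and a super-solution away from $0$. Moreover,
\begin{equation}\label{theta}
\begin{aligned}
&u_i-px\text{ has a local maximum at $0$ and }u(0)+H_i(p,0)>0
 &&\Longrightarrow\quad p\le\theta_i,\\
&u_i-px\text{ has a local minimum at $0$ and }u(0)+H_i(p,0)<0
 &&\Longrightarrow\quad p\ge\theta_i.
\end{aligned}
\end{equation}
Indeed, in the first case $u_i^\ep-px-x^2$ has local maximum points $x_\ep\to0$
in $\bar I_i$. If $x_\ep<0$, then \eqref{viscous} gives
$u_i^\ep(x_\ep)+H_i(p+2x_\ep,x_\ep)\le2\ep$, which is false for small $\ep$. So
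$x_\ep=0$ and $(u_i^\ep)'(0)\ge p$. The second case is symmetric.

Let $(v,\tilde\theta)$ be another subsequential limit, and suppose that
$v(0)>u(0)$. By \eqref{edge}, $v-u$ is maximal at $0$. As $\theta$ and
$\tilde\theta$ have the same sum, $\tilde\theta_j\le\theta_j$ for some $j$. Apply
Lemma \ref{line} on this edge, with $c\ne-H_j(\theta_j,0)$. By \eqref{theta}, the
separating slope satisfies $p\le\tilde\theta_j\le\theta_j\le p$. So $p=\theta_j$,
contrary to the choice of $c$.

Thus all subsequential limits agree at $0$, and by \eqref{edge} they agree
everywhere. Finally, Theorem \ref{main}(i) and \eqref{edge} give
$0\le\hat u-u\le\hat u(0)-u(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{select}]
If $u\ne\hat u$, then \eqref{junction} fails. So there are $q_i$ such that each
$u_i-q_ix$ has a local minimum at $0$ and $u(0)+H_i(q_i,0)<0$. Since
$\sum_ip_i^0\le\sum_i\theta_i$, we have $p_j^0\le\theta_j$ for some $j$, and
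$\theta_j\le q_j$ by \eqref{theta}. By monotonicity and continuity, for small
$\eta,r>0$,
\[
u_j(x)+H_j(q,x)<0\quad\text{for }x\in[-r,0],\ q\in[\theta_j-\eta,q_j+\eta].
\]
As in Step 2, take $\phi\in C^1([-r,0])$ with slopes in this interval, equal to
$(\theta_j-\eta)x$ near $0$, and with $\phi(-r)=-q_jr$. Then $u_j-\phi$ has no
interior minimum and is at least $u(0)$ at $-r$, so it is minimal at $0$. Now
\eqref{theta} gives $\theta_j-\eta\ge\theta_j$, a contradiction.
\end{proof}

\section{Some remarks on the Kirchhoff identity}\label{remarks}

Boundary conditions may survive a vanishing viscosity limit only in a relaxed
form; for nonconvex Hamiltonians see Guerand \cite{G} and Forcadel, Imbert and
Monneau \cite{FIM1}. The following example shows that this can happen even when
$u(0)<\hat u(0)$.

For all $i$ take $a_i=1$, the Dirichlet value $g_i=1$, and
\[
H_i(p,x)=\min\big(|p+1|,\ |p-2|-1\big)+x .
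\]
These Hamiltonians are coercive and have two local minima and no flat parts. Let
$w$ solve $\ep w''=w'+w$ with $w(-1)=0$ and $w'(0)=1$. It is a positive multiple
of $e^{\lambda(x+1)}-e^{\mu(x+1)}$, where $\mu<0<\lambda$ are the roots of
$\ep t^2=t+1$. So $w$ is nonnegative, increasing and convex. Hence $0<w'\le1$,
and integrating $w'\le\ep w''$ gives $w\le\ep$.

Since $H_i(p,x)=p+1+x$ for $-1\le p\le0$, the functions $u_i^\ep=-x+w$ solve
\eqref{viscous}. They converge to $u_i=-x$. Now $u_i-2x$ is minimal at $0$ and
$u(0)+H_i(2,0)=-1$, so $u\ne\hat u$. Nevertheless $\sum_iu_i'(0^-)=-K$.

The argument for the identity in \cite[Proposition 3.4]{LS1} uses that
$H_i(\cdot,0)$ decreases strictly across $u_i'(0^-)$. In the example this slope
is a local minimum point. With the missing property as a hypothesis, the identity
follows from \eqref{theta}.

\begin{proposition}
Let $u$ be the limit in Theorem \ref{limit}. If no $H_i(\cdot,0)$ is constant on
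an interval, then the derivatives $s_i=u_i'(0^-)$ exist. If, moreover, each
$H_i(\cdot,0)$ is strictly decreasing near $s_i$, then $\sum_is_i=0$.
\end{proposition}

\begin{proof}
The first part is a classical argument; compare Jensen and Souganidis \cite{JS}.
Let $q$ lie strictly between the lower and upper limits of $(u_i(x)-u(0))/x$ at
$0$. Then $u_i-qx$ has local maxima and local minima accumulating at $0$, so
$u(0)+H_i(q,0)=0$. There is no interval of such $q$, so $s_i$ exists.

Stability, applied to $(u_i(hx)-u(0))/h\to s_ix$ as $h\downarrow0$, gives
$u(0)+H_i(s_i,0)=0$. Under the second hypothesis, \eqref{theta} yields
$p\le\theta_i$ for $p$ just below $s_i$ and $p\ge\theta_i$ for $p$ just above
$s_i$. Hence $s_i=\theta_i$.
\end{proof}

\section{Extensions}

The proof of Theorem \ref{main}(i) is local, so it applies to any finite network.
It also uses only the lower semicontinuity of the super-solution.

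Lemma \ref{line} gives as well the stationary comparison principle for the
relaxed Kirchhoff condition \cite{LS2,M}. There the inequalities at $0$ are
\[
\min\Big(\sum_i\phi_i'(0),\ v(0)+\min_iH_i(\phi_i'(0),0)\Big)\le0,\qquad
\max\Big(\sum_i\phi_i'(0),\ u(0)+\max_iH_i(\phi_i'(0),0)\Big)\ge0,
\]
for $\phi$ touching $v$ from above and $u$ from below, respectively. If $v-u$ has
a positive maximum at $0$, the separating slopes test both functions, and
\eqref{wrong} forces $\sum_ip_i=0$. Changing $c$ on the first edge alone changes
$p_1$ and no other slope, which is a contradiction.

The lemma is one-dimensional, and we make no claim about time dependent or
multi-dimensional problems. For these see \cite{LS2,BC,FIM2}.

\end{document}
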